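# A short proof of stochastic homogenization for $(|Du|^2-1)^2-V$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Armstrong, Tran and Yu that $u^\varepsilon_t+(|Du^\varepsilon|^2-1)^2-V(x/\varepsilon)=0$ homogenizes in every dimension for bounded stationary ergodic potentials. Beyond elementary real analysis, we use only Kingman's theorem and the well-posedness of the Cauchy problem. The nonconvexity is handled by a single lemma, which confines the gradient of a supersolution to one branch of the Hamiltonian.

## 1. Introduction

### The theorem

Let $d\ge1$ and $\Omega=\mathrm{BUC}(\mathbb R^d)$, with the $\sigma$-algebra generated by point evaluations and the translations $T_zV=V(\cdot+z)$. Let $\mathbb P$ be a probability measure on $\Omega$ such that:

- $\sup|V|\le K_0$ almost surely, for some constant $K_0$;
- every $T_z$ preserves $\mathbb P$;
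- every event invariant under all $T_z$ has probability $0$ or $1$.

Put $H(p)=(|p|^2-1)^2$. For $g\in \mathrm{BUC}(\mathbb R^d)$, let $u^\varepsilon$ be the viscosity solution of
$$u^\varepsilon_t+H(Du^\varepsilon)-V(x/\varepsilon)=0\ \text{ in }\mathbb R^d\times(0,\infty),\qquad u^\varepsilon(\cdot,0)=g .$$

**Theorem** (Armstrong–Tran–Yu [3]). *There are a deterministic $\overline H\in C(\mathbb R^d)$, with $\overline H(p)\to\infty$ as $|p|\to\infty$, and an event $\Omega_0$ of probability one with the following property. For every $V\in\Omega_0$ and every $g\in\mathrm{BUC}(\mathbb R^d)$, as $\varepsilon\to0$, $u^\varepsilon$ converges locally uniformly on $\mathbb R^d\times[0,\infty)$ to the viscosity solution of*
$$u_t+\overline H(Du)=0,\qquad u(\cdot,0)=g. \tag{1}$$

### Previous proofs

Stochastic homogenization was proved for convex Hamiltonians by Souganidis [12] and Rezakhanlou–Tarver [11], and for quasiconvex ones by Armstrong–Souganidis [2]. It can fail for nonconvex ones (Ziliotto [14]).

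The original proof [3] of the Theorem studies the two-parameter family of equations
$$|Du|^2=1+\sigma\sqrt{\mu+V},\qquad -1\le\sigma\le1.$$
It proves continuity and strict monotonicity in the parameters, divides the space of slopes into four regions, and establishes five separate estimates for the discounted cell problem. It quotes a shape theorem and two reduction lemmas from [1, 2].

The simplest proof I know of in the literature is that of Qian, Tran and Yu [10]. They write $H=\max\{H_1,H_2\}$ with $H_1$ quasiconvex and $H_2$ quasiconcave, and show that $\overline H=\max\{\overline H_1,\overline H_2,0\}$ when $\inf V=0$. Their method takes quasiconvex homogenization as an input. It uses the evenness of $\overline H_1$ and the Barron–Jensen property of solutions, and it treats the flat valley of $\overline H$ by a patching step that deforms $V$ to $\sigma V$. It also covers certain Hamiltonians with several wells, and Gao [7] extended it to uneven and nonseparable ones. See [8] for a recent overview.

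### What is new

The Theorem is not new. The contribution is its proof, which is simpler in four respects.

1. No earlier homogenization result is used. Even the shape theorem is proved here.
2. There is no interpolation between the two branches of $H$, and no patching step.
3. The hilltop, the valley and the two slopes of $\overline H$ are treated together.
4. There are no correctors, discounted problems or perturbed test functions.

The idea is as follows. A sublevel set $\{q:H(q)-V(y)\le\mu\}$ is an annulus $a_\mu(y)\le|q|\le b_\mu(y)$, possibly without a hole. Each radius homogenizes to the unit sphere of a norm, and we define the sublevel sets of $\overline H$ from the regions between these spheres.

The difficulty is that the gradient of a supersolution might alternate between the hole and the exterior, and so average to a slope in the effective annulus. Lemma 3(b) rules this out. If the limiting slope is inside the outer effective sphere, then the gradient is inside the outer sphere almost everywhere, and hence lies in the hole.

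Several ingredients are borrowed. The radii $a_\mu,b_\mu$ are the cases $\sigma=\mp1$ of [3]. Working one level at a time and comparing with distance functions comes from [2, 3]. The results of Section 3 are standard; see [2, 6]. In one dimension, gradients were confined to a branch in [4] by a mean value theorem for subdifferentials. Lemma 3(b) plays that role in every dimension.

## 2. Preliminaries

We use two classical results.

**(K) Kingman's theorem** [9]. If $T$ preserves a probability measure, and the random variables $f_n$ satisfy $|f_n|\le Cn$ and $f_{m+n}\le f_m+f_n\circ T^m$ almost surely, then $f_n/n$ converges almost surely.

**(W) Well-posedness** (see [5] and [13, Chapter 1]). Let $G\in C(\mathbb R^d)$ be coercive and let $W,g\in \mathrm{BUC}(\mathbb R^d)$. The problem $u_t+G(Du)-W(x)=0$, $u(\cdot,0)=g$, has a unique viscosity solution that is bounded and uniformly continuous on each strip $\mathbb R^d\times[0,T]$. The map $g\mapsto u$ is nonexpansive in the supremum norm. If $g$ is Lipschitz, then so is $u$, with a constant depending only on $G$, $\sup|W|$ and $\operatorname{Lip}g$.

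We write $q\in D^-v(x)$ if $v(x+y)\ge v(x)+q\cdot y-o(|y|)$, and we set $D^+v=-D^-(-v)$. Viscosity supersolutions satisfy their inequality on $D^-$, and subsolutions on $D^+$. In particular, Lipschitz ones satisfy it almost everywhere.

For a continuous weight $c$ on $\mathbb R^d$ with $0<\alpha\le c\le\beta$, define
$$\rho_c(x,y)=\inf\Big\{\int_\gamma c\,ds:\ \gamma\text{ a polygonal path from }x\text{ to }y\Big\}.$$
This is a metric, and $\alpha|x-y|\le\rho_c(x,y)\le\beta|x-y|$. Paths longer than $(\beta/\alpha)|x-y|$ cost more than the segment and can be ignored. Therefore
$$\rho_c(y,\xi)=\big(c(x)+o(1)\big)\,|\xi-y|\qquad\text{as }y,\xi\to x. \tag{2}$$
Also, if $v$ is Lipschitz and $|Dv|\le c$ a.e. in $B_r(x)$, then
$$v(y)-v(x)\le\rho_c(x,y)\qquad\text{for }|y-x|<\alpha r/\beta. \tag{3}$$
Indeed, the relevant paths stay in $B_r(x)$, so we may mollify $v$ and integrate along them.

The quantities $\inf V$ and $\sup V$ are translation invariant, hence almost surely constant. Adding a constant to $V$ only adds a multiple of $t$ to $u^\varepsilon$. After discarding an invariant null set, we may therefore assume that
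$$\inf V=0,\qquad \sup V=M,$$
with $M$ deterministic. We write $V^\varepsilon=V(\cdot/\varepsilon)$, and $c^\varepsilon=c(\cdot/\varepsilon)$ for a weight $c$. Note that $\rho_{c^\varepsilon}(x,y)=\varepsilon\rho_c(x/\varepsilon,y/\varepsilon)$.

## 3. The ergodic input

The infima and suprema that define random variables in this section can be taken over countable sets, so these variables are measurable.

**Lemma 1.** *Let $R$ be an almost surely finite random variable, and suppose that $x\mapsto R(T_xV)$ is almost surely $L$-Lipschitz for a constant $L$. Then, almost surely, $\varepsilon R(T_{x/\varepsilon}V)\to0$ as $\varepsilon\to0$ for every $x$.*

*Proof.* Fix $x\in\mathbb Q^d$. By (K), applied to the additive sequence $R\circ T_{nx}-R$, the variables $(R\circ T_{nx})/n$ converge almost surely. Each has the same law as $R/n$, so the limit is $0$. The Lipschitz bound extends this to all $x$, and from $\varepsilon=1/n$ to all $\varepsilon\to0$. ∎

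**Lemma 2.**

(i) *Almost surely, $\inf_BV^\varepsilon\to0$ and $\sup_BV^\varepsilon\to M$ for every ball $B$.*

(ii) *Let $c=f(V)$, where $f:[0,M]\to(0,\infty)$ is continuous. There is a deterministic norm $N$ such that, almost surely, $\rho_{c^\varepsilon}(x,y)\to N(y-x)$ locally uniformly in $(x,y)$.*

*Proof.* (i) For $k\in\mathbb N$, Lemma 1 with $R=\operatorname{dist}(0,\{V<1/k\})$ gives $\operatorname{dist}(x,\{V^\varepsilon<1/k\})\to0$ for all $x$. The same argument applies to $\{V>M-1/k\}$.

(ii) Let $\alpha=\min f$ and $\beta=\max f$. By (K), $\rho_c(0,ny)/n$ converges almost surely for each $y\in\mathbb Q^d$. Replacing $V$ by $T_zV$ changes $\rho_c(0,ny)$ by at most $2\beta|z|$, so the limit is deterministic by ergodicity.

Since $\rho_c$ is Lipschitz, it follows that almost surely $\rho_c(0,ty)/t$ converges, locally uniformly in $y$ as $t\to\infty$, to a deterministic function $N(y)\ge\alpha|y|$. Thus $N$ is positively homogeneous, and $\rho_c(0,y)=N(y)+o(|y|)$ as $|y|\to\infty$. Hence, for each $k\in\mathbb N$,
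$$R_k=\sup_y\big(|\rho_c(0,y)-N(y)|-|y|/k\big)$$
is almost surely finite. The map $x\mapsto R_k(T_xV)$ is $2\beta$-Lipschitz, and
$$|\rho_{c^\varepsilon}(x,x+y)-N(y)|\le |y|/k+\varepsilon R_k(T_{x/\varepsilon}V).$$
Apply Lemma 1 and then let $k\to\infty$. The convergence is locally uniform because the $\rho_{c^\varepsilon}$ are equi-Lipschitz. Symmetry and the triangle inequality pass to the limit, so $N$ is a norm. ∎

## 4. The trapping lemma

This section is deterministic. Let $c_n$ be continuous weights with $0<\alpha\le c_n\le\beta$, and write $\rho_n=\rho_{c_n}$. Assume that $\rho_n(x,y)\to N(y-x)$ locally uniformly, where $N$ is a norm. Let
$$\|p\|=\max\{p\cdot y:N(y)\le1\}$$
be the dual norm.

Let $v_n$ be Lipschitz functions converging uniformly to $v$ in an open ball $B$, and let $x_0\in B$. We say that $(v_n)$ is *trapped by* $(c_n)$ if there is a ball $B'\subset B$ centred at $x_0$ such that
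$$|Dv_n|\le c_n\quad\text{a.e. in }B',\text{ for all large }n.$$

**Lemma 3.** *Let $p\in D^-v(x_0)$.*

(a) *If $(v_n)$ is trapped, then $\|p\|\le1$.*

(b) *Suppose that $\|p\|<1$ and that, for some $\eta>0$,*
$$\big||q|-c_n(x)\big|\ge\eta\qquad\text{for all }n,\ x\in B,\ q\in D^-v_n(x). \tag{4}$$
*Then $(v_n)$ is trapped.*

*Proof.* (a) Passing to the limit in (3) gives $v(x_0+y)-v(x_0)\le N(y)$ for small $y$. By homogeneity, $p\cdot y\le N(y)$ for all $y$.

(b) We have
$$v(x_0+y)+N(y)\ge v(x_0)+(1-\|p\|)N(y)-o(|y|).$$
So there is a closed ball $Q\subset B$ centred at $x_0$ such that $v+N(\cdot-x_0)>v(x_0)$ on $\partial Q$. By continuity and uniform convergence, there is a smaller concentric ball $B'$ such that, for all large $n$ and all $z\in B'$,
$$v_n+\rho_n(z,\cdot)>v_n(z)\quad\text{on }\partial Q.$$
Fix such $n$ and $z$. The function $v_n+\rho_n(z,\cdot)$ attains its minimum over $Q$ at an interior point $x$.

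It suffices to show that $x=z$. For then $v_n\ge v_n(z)-\rho_n(z,\cdot)$ near $z$, and (2) gives $|Dv_n(z)|\le c_n(z)$ whenever $v_n$ is differentiable at $z$.

Suppose that $x\ne z$. Take $r>0$ so small that $2r<|x-z|$ and $\overline B_r(x)\subset Q$. Every path from $z$ to $x$ meets the compact sphere $\partial B_{2r}(x)$. Hence some point $y$ of this sphere satisfies
$$\rho_n(z,x)=\rho_n(z,y)+\rho_n(y,x).$$
Since $\rho_n(z,\cdot)\le\rho_n(z,y)+\rho_n(y,\cdot)$, the point $x$ also minimizes $v_n+\rho_n(y,\cdot)$ over $Q$. Put $\kappa=c_n(x)$. By (2), as $r\to0$,
$$v_n(\xi)+\kappa|\xi-y|\ \ge\ v_n(x)+\kappa|x-y|-o(r)\qquad\text{uniformly for }\xi\in\overline B_r(x).$$
So, for small $r$, the function
$$\xi\longmapsto v_n(\xi)+\kappa|\xi-y|+\frac{\eta}{4r}|\xi-x|^2$$
is larger on $\partial B_r(x)$ than at $x$. It therefore has a local minimum at some $\xi\in B_r(x)$. As $\xi\ne y$,
$$q=-\kappa\frac{\xi-y}{|\xi-y|}-\frac{\eta}{2r}(\xi-x)\ \in\ D^-v_n(\xi).$$
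For small $r$ we get
$$\big||q|-c_n(\xi)\big|\le\frac\eta2+|c_n(x)-c_n(\xi)|<\eta,$$
which contradicts (4). ∎

## 5. The effective Hamiltonian

From now on, $\mu$ and $\nu$ denote positive rationals. Define the weights
$$b_\mu=\sqrt{1+\sqrt{\mu+V}},\qquad\text{and, if }\mu<1-M,\qquad a_\mu=\sqrt{1-\sqrt{\mu+V}}.$$
Let $\Omega_0$ be an event of probability one on which Lemma 2(i) holds and Lemma 2(ii) holds for these countably many weights.

Let $\|\cdot\|_\mu^+$ and $\|\cdot\|^-_\mu$ be the duals of the limiting norms for $b_\mu$ and $a_\mu$, respectively. If $\mu\ge1-M$, set $\|p\|_\mu^-=+\infty$ for all $p$, including $p=0$. The compact and open effective annuli are
$$A_\mu=\{p:\|p\|_\mu^+\le1\le\|p\|_\mu^-\},\qquad U_\mu=\{p:\|p\|_\mu^+<1<\|p\|_\mu^-\}.$$
Define
$$\boxed{\ \overline H(p)=\inf\{\mu:\ p\in A_\mu\}.\ }$$
This is nonnegative. It is finite because $b_\mu\ge\mu^{1/4}$ gives $\|p\|_\mu^+\le\mu^{-1/4}|p|$.

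If $\mu<\nu$, there is a constant $\theta>1$ such that $b_\nu\ge\theta b_\mu$ and, when $a_\nu$ is defined, $a_\mu\ge\theta a_\nu$. Hence $\|p\|_\nu^+\le\theta^{-1}\|p\|_\mu^+$ and $\|p\|_\nu^-\ge\theta\|p\|_\mu^-$, so $A_\mu\subset U_\nu\subset A_\nu$. It follows that, for real $\lambda\ge0$,
$$\{\overline H<\lambda\}=\bigcup_{\mu<\lambda}U_\mu,\qquad \{\overline H\le\lambda\}=\bigcap_{\mu>\lambda}A_\mu. \tag{5}$$
The first set is open and the second is compact. Thus $\overline H$ is continuous and coercive.

**Proposition 4.** *Let $V\in\Omega_0$, $\lambda\in\mathbb R$, $\varepsilon_n\to0$ and $V_n=V^{\varepsilon_n}$. Let $w_n$ be Lipschitz functions converging uniformly to $w$ in an open ball $B$. Then, in the viscosity sense in $B$:*

(i) *if $H(Dw_n)-V_n\le\lambda$ for all $n$, then $\overline H(Dw)\le\lambda$;*

(ii) *if $H(Dw_n)-V_n\ge\lambda$ for all $n$, then $\overline H(Dw)\ge\lambda$.*

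*Proof.* Let $c$ be $a_\mu$ or $b_\mu$. Then $H(q)-V(y)=\mu$ whenever $|q|=c(y)$. The function $s\mapsto(s^2-1)^2$ is uniformly continuous on bounded sets. So, if $\mu\ne\lambda$, there is $\eta>0$ such that, for all $q$ and $y$,
$$|H(q)-V(y)-\mu|\ge|\lambda-\mu|\quad\Longrightarrow\quad\big||q|-c(y)\big|\ge\eta. \tag{6}$$

(i) Let $p\in D^+w(x_0)$. Since $H\ge0$, we have $\lambda+V_n\ge0$ in $B$, and Lemma 2(i) gives $\lambda\ge0$. Fix $\mu>\lambda$. We apply Lemma 3 to $v_n=-w_n$ and the slope $-p$.

The inequality for $w_n$ gives $|Dv_n|\le b_\mu^{\varepsilon_n}$ a.e. Hence $\|p\|_\mu^+\le1$ by Lemma 3(a).

If $\mu<1-M$, it also gives $|Dv_n|>a_\mu^{\varepsilon_n}$ a.e., so $(v_n)$ is not trapped by $(a_\mu^{\varepsilon_n})$. As $H$ is even, every $q\in D^-v_n(x)$ satisfies $H(q)-V_n(x)\le\lambda$, so (4) holds by (6). Lemma 3(b) then forces $\|p\|_\mu^-\ge1$. If $\mu\ge1-M$, this holds by convention.

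Thus $p\in A_\mu$ for every $\mu>\lambda$, and $\overline H(p)\le\lambda$.

(ii) Let $p\in D^-w(x_0)$, and suppose that $\overline H(p)<\lambda$. By (5), $p\in U_\mu$ for some $\mu\in(0,\lambda)$.

Since $\|p\|_\mu^+<1$, (6) and Lemma 3(b) show that $(w_n)$ is trapped by $(b_\mu^{\varepsilon_n})$. So there is a ball $B'$ centred at $x_0$ in which, for large $n$ and almost everywhere,
$$|Dw_n|^2-1\le\sqrt{\mu+V_n}<\sqrt{\lambda+V_n}\le\big||Dw_n|^2-1\big|.$$
The last inequality is the supersolution property. It follows that $|Dw_n|^2-1$ is negative, and therefore
$$|Dw_n|^2\le1-\sqrt{\lambda+V_n}\qquad\text{a.e. in }B'. \tag{7}$$
In particular, $\lambda+V_n\le1$ in $B'$, so $\mu<\lambda\le1-M$ by Lemma 2(i). Thus $a_\mu$ is defined, and (7) shows that $(w_n)$ is trapped by $(a_\mu^{\varepsilon_n})$. Lemma 3(a) gives $\|p\|_\mu^-\le1$, contradicting $p\in U_\mu$. ∎

## 6. Proof of the Theorem

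Fix $V\in\Omega_0$. Bounded Lipschitz functions are dense in $\mathrm{BUC}(\mathbb R^d)$, so by the nonexpansiveness in (W) we may assume that $g$ is Lipschitz. The $u^\varepsilon$ are then equi-Lipschitz. Hence every sequence $\varepsilon\to0$ has a subsequence along which $u_n=u^{\varepsilon_n}$ converges locally uniformly on $\mathbb R^d\times[0,\infty)$. The limit $u$ is Lipschitz, with $u(\cdot,0)=g$. By uniqueness, it suffices to show that $u$ solves (1). We reduce this to Proposition 4 by optimizing over time.

Let a smooth function $\phi$ touch $u$ from below at $(x_0,t_0)$, where $t_0>0$. Put $p=D\phi(x_0,t_0)$ and $\lambda=-\phi_t(x_0,t_0)$. We must show that $\overline H(p)\ge\lambda$.

By Taylor's formula, there is $C>0$ such that, with $\psi(t)=-\lambda(t-t_0)-C(t-t_0)^2$,
$$u(x,t)-\psi(t)\ge u(x_0,t_0)+p\cdot(x-x_0)-C|x-x_0|^2+(t-t_0)^2 \tag{8}$$
near $(x_0,t_0)$. For small $\tau>0$, set
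$$w_n(x)=\min_{|t-t_0|\le\tau}\big(u_n(x,t)-\psi(t)\big),\qquad w(x)=\min_{|t-t_0|\le\tau}\big(u(x,t)-\psi(t)\big).$$
The $w_n$ are Lipschitz and converge locally uniformly to $w$. By (8), $w(x_0)=u(x_0,t_0)$ and $p\in D^-w(x_0)$.

Also by (8), the values of $u(x_0,\cdot)-\psi$ at $t_0\pm\tau$ exceed its value at $t_0$. So there is a ball $B$ about $x_0$ such that, for all large $n$ and all $x\in B$, the minimum defining $w_n(x)$ is attained at an interior time $t$.

If a $C^1$ function $\chi$ touches $w_n$ from below at such an $x$, then $\chi+\psi$ touches $u_n$ from below at $(x,t)$. Hence
$$H(D\chi(x))-V(x/\varepsilon_n)\ge-\psi'(t)\ge\lambda-2C\tau.$$
Proposition 4(ii) gives $\overline H(p)\ge\lambda-2C\tau$. Letting $\tau\to0$ shows that $u$ is a supersolution of (1).

If instead $\phi$ touches $u$ from above, reverse the inequality in (8) and the signs of all quadratic terms, and replace the minima by maxima. The same argument gives $H(Dw_n)-V(x/\varepsilon_n)\le\lambda+2C\tau$ in $B$, and $p\in D^+w(x_0)$. Proposition 4(i) then gives $\overline H(p)\le\lambda+2C\tau$, so $u$ is also a subsolution.

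The event $\Omega_0$ does not depend on $g$, so the Theorem follows. ∎
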